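\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cF{\mathcal{F}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\fR{\mathfrak{R}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the $l_p$ stability estimates]
{A short proof of the $l_p$ stability estimates for stochastic and
deterministic difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of T.~Yastrzhembskiy's $l_p$ stability estimates for
explicit finite difference schemes for parabolic SPDEs. The underlying
Littlewood--Paley and Calder\'on--Zygmund inequalities are both deduced from
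their $l_2$ cases by running the adjoint scheme with a truncation at every
step. No heat kernel bounds, maximal functions or singular integral theory
are needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complete probability space $(\Omega,\cF,P)$ with a filtration
$(\cF_t,t\ge0)$, and a Wiener process $(w^1,\ldots,w^{d_0})$ relative to this
filtration. For $h\in(0,1]$ and $\xi\in\bZ^d$ set
$$
 \tau_\xi u(x)=u(x+h\xi),\qquad \delta_\xi=\frac{\tau_\xi-1}{h},\qquad
 \Delta_\xi=\frac{\tau_\xi-2+\tau_{-\xi}}{h^2}=-\delta_\xi\delta_{-\xi}.
$$
Given a time step $\gamma\in(0,1]$, write $t_m=m\gamma$, $u_m=u(t_m,\cdot)$ and
$\eta^l_m=w^l(t_{m+1})-w^l(t_m)$. We study the following scheme on the
lattice $h\bZ^d$:
\begin{equation}\label{scheme}
\begin{aligned}
 v_{m+1}-v_m={}&\gamma\Big(\sum_{k=1}^{d_1}\lambda_k(t_m,\cdot)\Delta_{l_k}v_m
   +\sum_{i=1}^d b^i_m\delta_{e_i}v_m+f_m\Big)\\
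 &+\sum_{l=1}^{d_0}(g^l_m+\nu^l_mv_m)\eta^l_m,\qquad v_0=0.
\end{aligned}
\end{equation}
Here $e_1,\ldots,e_d$ is the standard basis, $l_k\in\bZ^d$, and the coefficients
are random, with no regularity in time.

The main theorem of Yastrzhembskiy \cite{Y} says that in $l_p$, $p\ge2$, the
solution has two more differences than $f$ and one more than $g$, uniformly in
the mesh. It is a lattice version of N.V.~Krylov's $L_p$-theory of SPDEs
\cite{Kr99}. Our purpose is to prove it by elementary means
(Theorem \ref{main}). Its deterministic companion for $p>1$
(Theorem \ref{det}) takes only a few more lines.

The difficulty lies in two inequalities for coefficients independent of $x$,
one of Littlewood--Paley type (Theorem \ref{LP}) and one of
Calder\'on--Zygmund type (Theorem \ref{CZ}). In \cite{Y} they are obtained by
the method of \cite{Kr06}. A local central limit theorem and a concentration
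inequality give bounds for the differences of the discrete heat kernel. These
give two sharp function estimates, to which the Fefferman--Stein and
Hardy--Littlewood theorems are applied. Later work on discrete stochastic
maximal regularity \cite{LX,EV,E} relies on the $H^\infty$-calculus or on the
continuous-time theory. It concerns implicit and exponential schemes, and so
does not include \eqref{scheme}.

The key ingredient here is Lemma \ref{dec}. We solve the adjoint scheme, but
at each step and each site we remove as much of the solution as possible, up
to a fixed amount $s$. What is removed is bounded by $s$, and the $l_2$
estimate handles it. What remains has small support, and so do its
differences. This yields a weak type $(1,1)$ bound from the sole fact that one
step of the scheme is a contraction in $l_1$. The argument is the same for
vector-valued functions, and therefore gives both inequalities at once.

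The idea of replacing the Calder\'on--Zygmund decomposition by a splitting of
this kind is due to Ouyang, Spector and Stockdale \cite{OSS}, who constructed
one from a fractional obstacle problem in order to estimate the Riesz
transform. It has been developed in \cite{CJLL,W,O}; see also \cite{BS}. The
closest of these to our setting is Wang's paper \cite{W} on graphs, where the
support of a discrete gradient is estimated as well. Older relatives are the
filling scheme of Chacon and Ornstein \cite{CO} and the divisible sandpile
\cite{LP}. We add two observations. For an explicit parabolic scheme the
obstacle problem is just a recursion, even with time-dependent coefficients.
And the adjoint of the parabolic square function is a local operator applied
to a vector-valued solution.

The passage to random and variable coefficients is the standard one, as in
\cite{Kr99,Y}. The maximum in time is estimated by imitating It\^o's formula
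for the $L_p$ norm \cite{Kr10}. Besides elementary inequalities and $l_p$
duality, the proofs of the theorems quote only Parseval's identity and the
Burkholder--Davis--Gundy inequality.

\section{Framework and some notations}

Throughout, $T>0$ and $M=T/\gamma$ is a positive integer. Time indices start
from $0$. In products, repeated indices $i,k,l$ are summed as in
\eqref{scheme}. Constants $N$ may change from line to line, but never depend on
$\gamma$ or $h$. For a multi-index $\alpha$ let
$\delta^\alpha=\delta_{e_1}^{\alpha_1}\cdots\delta_{e_d}^{\alpha_d}$. For
functions on $h\bZ^d$ and integers $s\ge0$ put $(u,z)=h^d\sum_xu(x)z(x)$ and
$$
 \|u\|_p^p=h^d\sum_x|u(x)|^p,\qquad
 [u]_{s,p}=\sum_{|\alpha|=s}\|\delta^\alpha u\|_p,\qquad
 \|u\|_{s,p}=\sum_{j=0}^s[u]_{j,p}.
$$
For $g=(g^1,\ldots,g^{d_0})$ we write $\|g\|^p_{s,p}=\sum_l\|g^l\|^p_{s,p}$.
Let $B^0$ consist of the bounded Borel functions on $\bR^d$. For $s\ge1$ let
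$B^s=C^{s-1,1}$ consist of the functions whose derivatives of order at most
$s-1$ are bounded and Lipschitz.

Direct computation shows that
\begin{equation}\label{rules}
 (\delta_\xi u,z)=(u,\delta_{-\xi}z),\qquad
 \delta_\xi(au)=a\delta_\xi u+(\delta_\xi a)\tau_\xi u.
\end{equation}
Telescoping along a lattice path from $0$ to $\xi$ writes $\delta_\xi$ as a sum
of shifts of the operators $\pm\delta_{e_i}$. Hence, with $N=N(d,s,\xi)$,
\begin{equation}\label{path}
 [\delta_\xi u]_{s,p}\le N[u]_{s+1,p},\qquad
 [\Delta_\xi u]_{s,p}\le N[u]_{s+2,p}.
\end{equation}
Since $|\delta^\alpha a|\le N\|a\|_{B^s}$ for $|\alpha|\le s$, the product rule
gives
\begin{equation}\label{leibniz}
\begin{aligned}
 \|au\|_{s,p}&\le N\|a\|_{B^s}\|u\|_{s,p},\\
 \|\delta^\alpha(au)-a\delta^\alpha u\|_p&\le N\|a\|_{B^s}\|u\|_{s-1,p},
 \qquad 1\le|\alpha|\le s.
\end{aligned}
\end{equation}

We use the Burkholder--Davis--Gundy inequality \cite[Chapter IV, \S4]{RY} only
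for integrals of step functions: if $q\ge1$ and $\beta^l_m$ are real
$\cF_{t_m}$-measurable random variables, then
\begin{equation}\label{BDG}
 E\max_{j\le r}\Big|\sum_{m<j}\beta^l_m\eta^l_m\Big|^q
 \le N(q)E\Big(\gamma\sum_{m<r}\sum_l|\beta^l_m|^2\Big)^{q/2}.
\end{equation}

Finally, let $Q=\{0,\ldots,M-1\}\times h\bZ^d$, with the measure $\mu$ that
gives mass $h^d$ to each point. Thus
$\|\phi\|^q_{l_q(Q)}=\sum_{m<M}\|\phi_m\|_q^q$. The same notation serves for
functions with values in a Euclidean space.

\section{Main results in the stochastic case}

\textbf{\textit{Stability estimates.}} Fix an integer $n\ge0$.

\begin{assumption}\label{A1}
We have $d_1\ge d$ and $\Lambda=\{l_1,\ldots,l_{d_1}\}\subset\bZ^d$, with
$l_k=e_k$ for $k\le d$. There are constants $\delta_1^*,\delta_2^*>0$ such that
$\delta_1^*\le\lambda_k\le\delta_2^*$ for all $k,\omega,t,x$.
\end{assumption}

\begin{assumption}\label{A2}
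To each $\varepsilon>0$ there corresponds $\kappa_\varepsilon>0$ such that
$|\lambda_k(t,x)-\lambda_k(t,y)|<\varepsilon$ for all $k,\omega,t$ whenever
$x,y\in\bR^d$ and $|x-y|<\kappa_\varepsilon$.
\end{assumption}

\begin{assumption}\label{A3}
The functions $\lambda_k,b^i,\nu^l$ are measurable with respect to the product
of the predictable and Borel $\sigma$-fields, and for all $k,i,l,\omega,t$,
$$
 \|\lambda_k(t,\cdot)\|_{B^n}+\|b^i(t,\cdot)\|_{B^n}
 +\|\nu^l(t,\cdot)\|_{B^{n+1}}\le K_1.
$$
\end{assumption}

\begin{assumption}\label{A4}
We have $\gamma\le\rho h^2$, where $\theta:=2\rho d_1\delta_2^*<1$.
\end{assumption}

\begin{theorem}\label{main}
Let $p\ge2$ and let Assumptions \ref{A1}--\ref{A4} hold. Suppose that $f_m(x)$
is $\cF_{t_{m+1}}$-measurable, $g_m(x)$ is $\cF_{t_m}$-measurable, and
$$
 \fR_n:=E\sum_{m<M}\big(\|f_m\|^p_{n,p}+\|g_m\|^p_{n+1,p}\big)<\infty.
$$
Then the solution of \eqref{scheme} satisfies
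\begin{align}
 E\sum_{m\le M}\|v_m\|^p_{n+2,p}&\le N\fR_n,\label{sum}\\
 E\max_{m\le M}\|v_m\|^p_{n+1,p}&\le N\gamma\fR_n\le N\rho h^2\fR_n.\label{max}
\end{align}
The constant $N$ is determined by
$p,d,d_0,d_1,\delta_1^*,\delta_2^*,n,K_1,\Lambda,\rho,T$ and, if $n=0$, the
function $\varepsilon\mapsto\kappa_\varepsilon$.
\end{theorem}

\begin{remark}\label{kappa}
This is the main result of \cite{Y}, the first theorem of Section 3 there. The
conditions placed in \cite{Y} on the matrix $\sum_k\lambda_kl_kl_k^*$ are not
needed. If $n\ge1$, we take $\kappa_\varepsilon=\varepsilon/(N(d)K_1)$. If
$n=0$, the dependence on $\kappa_\varepsilon$ is not listed in \cite{Y}, but it
enters the proof there through a cut-off function, as it does here. Appendix B
shows that it cannot be removed.
\end{remark}

\textbf{\textit{The Littlewood--Paley inequality.}}
Suppose that the $\lambda_k$ depend only on $t$, and define
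$$
 A_m=1+\gamma\lambda_k(t_m)\Delta_{l_k},\qquad
 A_{j,m}=A_{j+1}\cdots A_m\quad(j<m),\qquad A_{m,m}=1.
$$
These operators are symmetric and commute with each other and with all
differences. Under Assumptions \ref{A1} and \ref{A4}, $A_m$ is a convex
combination of the identity and the shifts $\tau_{\pm l_k}$. So, for scalar or
vector-valued $u$,
\begin{equation}\label{contr}
 \|A_mu\|_1\le\|u\|_1.
\end{equation}
By induction, the solution of $z_{m+1}=A_mz_m+f_m$, $z_0=0$, is
\begin{equation}\label{duhamel}
 z_{m+1}=(Gf)_m:=\sum_{j\le m}A_{j,m}f_j.
\end{equation}
Put $c=(1-\theta)\delta_1^*$.

\begin{theorem}\label{LP}
Let Assumptions \ref{A1} and \ref{A4} hold, with $\lambda_k$ depending only on
$t$. Then for $p\ge2$, $i\le d$ and $f\in l_p(Q)$,
$$
 \sum_{m<M}\Big\|\Big(\gamma\sum_{j\le m}|\delta_{e_i}A_{j,m}f_j|^2\Big)^{1/2}
 \Big\|_p^p\le N(p,c)\|f\|^p_{l_p(Q)}.
$$
\end{theorem}

\section{Main results for deterministic equations}

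\textbf{\textit{Stability estimates.}} Without noise, every $p>1$ is allowed.

\begin{theorem}\label{det}
Let Assumptions \ref{A1}--\ref{A4} hold, let $g=\nu=0$, and let
$\lambda_k,b,f$ be nonrandom. Then \eqref{sum} holds for all $p>1$ and
\eqref{max} for all $p\ge2$, with $N$ as in Theorem \ref{main}.
\end{theorem}

\textbf{\textit{The Calder\'on--Zygmund inequality.}} Both stability theorems
use the following bound for the operator $G$ of \eqref{duhamel}.

\begin{theorem}\label{CZ}
Let Assumptions \ref{A1} and \ref{A4} hold, with $\lambda_k$ depending only on
$t$. Then for $p>1$, $|\alpha|=2$ and $f\in l_p(Q)$,
$$
 \|\gamma\delta^\alpha Gf\|_{l_p(Q)}\le N(p,c)\|f\|_{l_p(Q)}.
$$
\end{theorem}

\section{Auxiliary results}

In this section and the next, the coefficients are as in Theorems \ref{LP}
and \ref{CZ}. We begin with the usual Fourier computation (cf.\ \cite{Y}).

\begin{lemma}\label{l2}
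Theorems \ref{LP} and \ref{CZ} are true for $p=2$.
\end{lemma}

\begin{proof}
Under the transform $\hat u(\xi)=\sum_xe^{-\mathrm{i}\xi\cdot x/h}u(x)$,
$\xi\in[-\pi,\pi]^d$, the operator $A_m$ becomes multiplication by $1-a_m$, and
$\sqrt\gamma\,\delta_{e_i}$ becomes multiplication by a function of modulus at
most $\sqrt\sigma$, where
$$
 a_m=\frac{2\gamma}{h^2}\sum_{k=1}^{d_1}\lambda_k(t_m)(1-\cos(\xi\cdot l_k)),
 \qquad \sigma=\frac{2\gamma}{h^2}\sum_{i=1}^d(1-\cos\xi^i).
$$
We have $\delta_1^*\sigma\le a_m\le2\theta$, and therefore
$$
 1-|1-a_m|=\min(a_m,2-a_m)\ge(1-\theta)a_m\ge c\sigma.
$$
So the symbol of $A_{j,m}$ is bounded by $(1-c\sigma)^{m-j}$. Since
$\sum_{r\ge0}\sigma(1-c\sigma)^r\le1/c$, we get
\begin{align*}
 \sum_m\sum_{j\le m}\sigma(1-c\sigma)^{2(m-j)}|\hat f_j|^2
   &\le c^{-1}\sum_j|\hat f_j|^2,\\
 \sum_m\Big(\sum_{j\le m}\sigma(1-c\sigma)^{m-j}|\hat f_j|\Big)^2
   &\le c^{-2}\sum_j|\hat f_j|^2,
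\end{align*}
the second line by Young's convolution inequality. Integrate in $\xi$ and use
Parseval's identity.
\end{proof}

Let $H$ be a Euclidean space. The adjoint of $G$, acting on $H$-valued
functions, is $(G^*\phi)_j=\sum_{m=j}^{M-1}A_{j,m}\phi_m$. In other words,
$u=G^*\phi$ is the unique solution of
\begin{equation}\label{back}
 u_j=A_{j+1}u_{j+1}+\phi_j,\quad j=M-1,\ldots,0,\qquad u_M=0.
\end{equation}

\begin{lemma}\label{dec}
Let $\phi:Q\to H$ have finite support and let $s>0$. Then there are finitely
supported $u,\psi:Q\to H$ such that
$$
 G^*\phi=u+G^*\psi,\qquad \mu(u\ne0)\le s^{-1}\|\phi\|_{l_1(Q)},\qquad
 \|\psi\|^2_{l_2(Q)}\le s\|\phi\|_{l_1(Q)}.
$$
\end{lemma}

\begin{proof}
Put $u_M=0$ and, for $j=M-1,\ldots,0$, define
$$
 y_j=A_{j+1}u_{j+1}+\phi_j,\qquad
 \psi_j=\frac{s\,y_j}{\max(s,|y_j|)},\qquad u_j=y_j-\psi_j.
$$
By \eqref{back}, $u=G^*(\phi-\psi)$. At every point
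$|u_j|+|\psi_j|=|y_j|$, so \eqref{contr} gives
$$
 \|u_j\|_1+\|\psi_j\|_1\le\|u_{j+1}\|_1+\|\phi_j\|_1.
$$
Summing over $j$, we find $\|\psi\|_{l_1(Q)}\le\|\phi\|_{l_1(Q)}$. Both bounds
follow, because $|\psi|\le s$ everywhere and $|\psi|=s$ wherever $u\ne0$.
\end{proof}

\begin{lemma}\label{extra}
Let $D$ be a linear map from $H$-valued to real functions on $Q$. Assume that,
for some $C$ and all finitely supported $\phi$,
$$
 \mu(D\phi\ne0)\le4\mu(\phi\ne0),\qquad
 \|DG^*\phi\|_{l_2(Q)}\le C\|\phi\|_{l_2(Q)}.
$$
Then $\|DG^*\phi\|_{l_q(Q)}\le N(q,C)\|\phi\|_{l_q(Q)}$ for all such $\phi$ and
all $q\in(1,2)$.
\end{lemma}

\begin{proof}
We follow Marcinkiewicz's argument. For $s>0$ let $\phi'=\phi I_{|\phi|>s}$ and
$\phi''=\phi-\phi'$. Applying Lemma \ref{dec} to $\phi'$, we write
$$
 DG^*\phi=Du+DG^*(\psi+\phi'').
$$
By Chebyshev's inequality,
\begin{align*}
 \mu(|DG^*\phi|>s)&\le4\mu(u\ne0)+C^2s^{-2}\|\psi+\phi''\|^2_{l_2(Q)}\\
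 &\le\frac{4+2C^2}{s}\int_{|\phi|>s}|\phi|\,d\mu
   +\frac{2C^2}{s^2}\int_{|\phi|\le s}|\phi|^2\,d\mu.
\end{align*}
Integration against $qs^{q-1}\,ds$ over $(0,\infty)$ yields
\[
 \|DG^*\phi\|^q_{l_q(Q)}
 \le q\Big(\frac{4+2C^2}{q-1}+\frac{2C^2}{2-q}\Big)\|\phi\|^q_{l_q(Q)}.
 \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{LP} and Theorem \ref{CZ}}

For fixed $h$ and $M$, the operators below are built from finitely many shifts
and are bounded in every $l_q(Q)$. So it is enough to estimate them, or their
adjoints, on finitely supported functions. By Lemma \ref{l2} we may assume
$p\ne2$.

\begin{proof}[Proof of Theorem \ref{LP}]
Take $H=\bR^M$, with coordinates denoted by superscripts $j=0,\ldots,M-1$. We
have to bound in $l_p(Q)$ the $H$-valued function $\cS f$ given by
$$
 (\cS f)^j_m=\sqrt\gamma\,I_{j\le m}\,\delta_{e_i}A_{j,m}f_j.
$$
For $\phi:Q\to H$ we have
$$
 \sum_{m,j}\big((\cS f)^j_m,\phi^j_m\big)
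 =\sum_j\Big(f_j,\sqrt\gamma\,\delta_{-e_i}\sum_{m\ge j}A_{j,m}\phi^j_m\Big).
$$
Thus $\cS^*=DG^*$, where $(Du)_j=\sqrt\gamma\,\delta_{-e_i}u^j_j$: at time $j$
one takes a difference of the $j$th coordinate. The value of $Du$ at $(j,x)$
involves $u$ only at $(j,x)$ and $(j,x-he_i)$, so the support condition of
Lemma \ref{extra} holds. The $l_2$ condition holds by Lemma \ref{l2} and
duality. Hence $\cS^*$ has norm at most $N(p,c)$ in $l_q(Q)$ for
$q=p/(p-1)$, and the same is true of $\cS$ in $l_p(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CZ}]
Write $\delta^\alpha=\delta_{e_i}\delta_{e_k}$ and $\cR=\gamma\delta^\alpha G$.
Then $\cR^*=DG^*$, where $D=\gamma\delta_{-e_i}\delta_{-e_k}$ is a combination of
at most four shifts. For $p>2$ we conclude as above, with $H=\bR$. For $p<2$,
note that the substitution $m\to M-1-m$ turns $G$ into the operator $G^*$ built
from the coefficients $\lambda_k(T-t)$. So Lemmas \ref{l2} and \ref{extra}, with
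$D=\gamma\delta^\alpha$, apply to $\cR$ itself.
\end{proof}

\section{Proof of Theorem \ref{main}}

For fixed $h$ all differences are bounded in $l_p$. By induction on $m$,
therefore, $v_m$ is $\cF_{t_m}$-measurable and $E\|v_m\|^p_{s,p}<\infty$ for
every $s$. In particular, the terms absorbed below are finite. Let
$0\le r\le M$.

\textit{Step 1. Case $n=0$, $b=0$, $\nu=0$, and $\lambda_k$ independent of $x$.}
We claim that
\begin{equation}\label{s1}
 E\sum_{m\le r}[v_m]^p_{2,p}
 \le NE\sum_{m<r}\big(\|f_m\|^p_p+\|g_m\|^p_{1,p}\big).
\end{equation}
Let $z$ solve the scheme with the same $g$, with $f=0$, and with all $\lambda_k$
replaced by $\delta_1^*$. The corresponding operators $\bar A_{j,m}$ are
nonrandom, and $z_{m+1}=\sum_{j\le m}\bar A_{j,m}g^l_j\eta^l_j$ by
\eqref{duhamel}. By \eqref{BDG}, for $i,k\le d$ and each $x$,
$$
 E|\delta_{e_i}\delta_{e_k}z_{m+1}(x)|^p\le N\sum_lE\Big(\gamma\sum_{j\le m}
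 |\delta_{e_i}\bar A_{j,m}\delta_{e_k}g^l_j(x)|^2\Big)^{p/2}.
$$
Sum over $x$ and $m<r$, and apply Theorem \ref{LP} for each $\omega$, with $r$
in place of $M$. This proves \eqref{s1} for $z$. The function $u=v-z$ satisfies
$$
 u_{m+1}=A_mu_m+\gamma\big(f_m+(\lambda_k(t_m)-\delta_1^*)\Delta_{l_k}z_m\big),
 \qquad u_0=0.
$$
By Theorem \ref{CZ} and \eqref{path}, for each $\omega$,
$$
 \sum_{m\le r}[u_m]^p_{2,p}\le N\sum_{m<r}\big(\|f_m\|_p^p+[z_m]^p_{2,p}\big),
$$
and \eqref{s1} follows.

\textit{Step 2. Case $n=0$, $b=0$, $\nu=0$.} We claim that
\begin{equation}\label{s2}
 E\sum_{m\le r}[v_m]^p_{2,p}\le NX,\quad
 X:=E\sum_{m<r}\big(\|f_m\|^p_p+\|g_m\|^p_{1,p}\big)
   +E\sum_{m\le r}\|v_m\|^p_{1,p}.
\end{equation}
Let $\varepsilon>0$. Take $\zeta\in C_0^\infty(\bR^d)$ supported in
$\{|x|<\kappa_\varepsilon\}$ with $\int|\zeta|^p\,dx=1$, and write
$\zeta_y=\zeta(\cdot-y)$ for $y\in\bR^d$. In this step only the constants marked
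$N_\zeta$ may depend on $\varepsilon$ and $\zeta$. For
$\xi,\xi'\in\Lambda\cup(-\Lambda)$, the product rule \eqref{rules} gives
$$
 \delta_\xi\delta_{\xi'}(\zeta_yu)-\zeta_y\delta_\xi\delta_{\xi'}u
 =(\delta_\xi\zeta_y)\tau_\xi\delta_{\xi'}u
 +(\delta_{\xi'}\zeta_y)\tau_{\xi'}\delta_\xi u
 +(\delta_\xi\delta_{\xi'}\zeta_y)\tau_{\xi+\xi'}u.
$$
The differences of $\zeta$ that occur here are bounded in $L_p(\bR^d)$ uniformly
in $h$. Also $\int\|\chi(\cdot-y)u\|_p^p\,dy=\|\chi\|^p_{L_p}\|u\|_p^p$ for any
$\chi\in L_p(\bR^d)$. Hence
\begin{equation}\label{comm}
 \int\Big(\|\delta_\xi\delta_{\xi'}(\zeta_yu)-\zeta_y\delta_\xi\delta_{\xi'}u\|_p^p
 +\|\zeta_yu\|^p_{1,p}\Big)dy\le N_\zeta\|u\|^p_{1,p},
\end{equation}
and consequently
\begin{equation}\label{loc}
 [u]^p_{2,p}\le N\int[\zeta_yu]^p_{2,p}\,dy+N_\zeta\|u\|^p_{1,p}.
\end{equation}

The function $\zeta_yv$ solves the scheme of Step 1 with coefficients
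$\lambda_k(t,y)$ and with free terms $\zeta_yg$ and
$$
 f^y=\zeta_yf+(\lambda_k-\lambda_k(t,y))\zeta_y\Delta_{l_k}v
 +\lambda_k(t,y)\big(\zeta_y\Delta_{l_k}v-\Delta_{l_k}(\zeta_yv)\big).
$$
By Assumption \ref{A2}, \eqref{path} and \eqref{comm},
$$
 \int\|f^y_m\|_p^p\,dy\le N\|f_m\|_p^p+N\varepsilon^p[v_m]^p_{2,p}
 +N_\zeta\|v_m\|^p_{1,p}.
$$
Apply \eqref{s1} to $\zeta_yv$ and integrate in $y$. Using \eqref{comm} for
$\zeta_yg$ and then \eqref{loc}, we get
$$
 E\sum_{m\le r}[v_m]^p_{2,p}
 \le N\varepsilon^pE\sum_{m<r}[v_m]^p_{2,p}+N_\zeta X.
$$
Choosing $\varepsilon$ so that $N\varepsilon^p=1/2$ proves \eqref{s2}.

\textit{Step 3. General case.} For $|\alpha|\le n$, the function
$\delta^\alpha v$ solves the scheme of Step 2 with free terms
$$
 \tilde f=\delta^\alpha(f+b^i\delta_{e_i}v)
 +\delta^\alpha(\lambda_k\Delta_{l_k}v)-\lambda_k\delta^\alpha\Delta_{l_k}v,
 \qquad \tilde g^l=\delta^\alpha(g^l+\nu^lv).
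$$
They have the required measurability, and by \eqref{path} and \eqref{leibniz},
\begin{equation}\label{free}
 \|\tilde f_m\|_p+\|\tilde g_m\|_{1,p}
 \le N\big(\|f_m\|_{n,p}+\|g_m\|_{n+1,p}+\|v_m\|_{n+1,p}\big).
\end{equation}
Summing \eqref{s2} over $\alpha$, we obtain
\begin{equation}\label{s3}
 E\sum_{m\le r}\|v_m\|^p_{n+2,p}\le N\fR_n+NE\sum_{m\le r}\|v_m\|^p_{n+1,p}.
\end{equation}

\textit{Step 4. Conclusion.} Let $Y_r=E\max_{m\le r}\|v_m\|^p_{n+1,p}$. Apply
Lemma \ref{ito} to each $\delta^\alpha v$, $|\alpha|\le n$, with
$F=\lambda_k\Delta_{l_k}\delta^\alpha v+\tilde f$ and with $\tilde g$ in place of
$g$. By \eqref{free}, and then by \eqref{s3} for $r-1$,
\begin{equation}\label{s4}
 Y_r\le N\gamma\fR_n+N\gamma E\sum_{m<r}\|v_m\|^p_{n+2,p}
 \le N_1\gamma\fR_n+N_1\gamma\sum_{m<r}Y_m.
\end{equation}
By induction, $Y_r\le N_1\gamma\fR_n(1+N_1\gamma)^r\le N_1e^{N_1T}\gamma\fR_n$,
which gives \eqref{max}. Finally, for $r=M$ the last term of \eqref{s3} is at
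most $NMY_M\le NT\fR_n$, which gives \eqref{sum}. \qed

\begin{proof}[Proof of Theorem \ref{det}]
Only \eqref{sum} for $1<p<2$ remains to be proved. Now $z=0$ in Step 1, so
Steps 1--3 do not use Theorem \ref{LP}, and \eqref{s3} still holds. For
$\varepsilon>0$ and $L=\lceil\varepsilon/h\rceil$, the average
$$
 \frac1L\sum_{j=0}^{L-1}\tau_{je_i}\delta_{e_i}u=\frac{\tau_{Le_i}u-u}{Lh}
$$
differs from $\delta_{e_i}u$ in $l_p$ by at most $(L-1)h\|\delta_{e_i}^2u\|_p$.
Thus
$$
 \|\delta_{e_i}u\|_p\le\varepsilon\|\delta^2_{e_i}u\|_p+2\varepsilon^{-1}\|u\|_p.
$$
With $\varepsilon$ small, this lets us replace $\|v_m\|_{n+1,p}$ by
$\|v_m\|_{n,p}$ in \eqref{s3}. Then \eqref{s4} holds for $Y_r=\|v_r\|^p_{n,p}$,
its first inequality coming from summing \eqref{scheme} over $m<r$ and
H\"older's inequality. We finish as in Step 4.
\end{proof}

\section{Appendix A}

The following energy inequality was used in Step 4.

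\begin{lemma}\label{ito}
Let $p\ge2$, $\gamma\le\rho h^2$, $u_0=0$, and
$u_{m+1}=u_m+\gamma F_m+g^l_m\eta^l_m$, where $u_m$ and $g_m$ are
$\cF_{t_m}$-measurable. Put $J_m=\|u_m\|_{2,p}+\|F_m\|_p+\|g_m\|_{1,p}$. Then
$$
 E\max_{m\le r}\|u_m\|^p_{1,p}\le N(p,d,d_0,\rho)\,\gamma E\sum_{m<r}J_m^p.
$$
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. Let $\partial$ be the identity
or one of the $\delta_{e_i}$, and put $z_m=\partial u_m$ and
$Z=\max_{m\le r}\|z_m\|_p^p$. It suffices to estimate $EZ$. The operator
$\sqrt\gamma\,\partial$ has norm at most $2\sqrt\rho$ in $l_p$, and $\eta_m$ is
independent of $g_m$. So the increment
$a_m=z_{m+1}-z_m=\gamma\partial F_m+\partial g^l_m\eta^l_m$ satisfies
\begin{equation}\label{incr}
 E\|a_m/\sqrt\gamma\|_p^p\le NEJ_m^p.
\end{equation}
In particular, $EZ<\infty$. Let $\Phi(z)=p|z|^{p-2}z$. For real $z$ and $a$,
Taylor's formula and $\gamma\le1$ give
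\begin{equation}\label{taylor}
 |z+a|^p-|z|^p-\Phi(z)a\le N(|z|+|a|)^{p-2}a^2
 \le N\gamma\big(|z|^p+|a/\sqrt\gamma|^p\big).
\end{equation}

Next, $|(\Phi(z_m),\partial F_m)|\le NJ_m^p$. If $\partial$ is the identity, this
is H\"older's inequality. If $\partial=\delta_{e_i}$, we first sum by parts and
use $|\Phi(z)-\Phi(z')|\le N(|z|+|z'|)^{p-2}|z-z'|$, obtaining
$$
 |(\delta_{-e_i}\Phi(z_m),F_m)|
 \le N\|z_m\|_p^{p-2}\|\delta_{e_i}z_m\|_p\|F_m\|_p\le NJ_m^p.
$$

Now sum \eqref{taylor}, with $z=z_m(x)$ and $a=a_m(x)$, over $x$ and $m<j$. Take
the maximum over $j\le r$ and use \eqref{incr}. The result is
$$
 EZ\le N\gamma E\sum_{m<r}J_m^p
 +E\max_{j\le r}\Big|\sum_{m<j}\beta^l_m\eta^l_m\Big|,\qquad
 \beta^l_m=(\Phi(z_m),\partial g^l_m).
$$
Here $|\beta^l_m|\le p\|z_m\|_p^{p-1}J_m\le pZ^{1/2}J_m^{p/2}$. By \eqref{BDG}
with $q=1$, the last expectation is at most
$$
 NE\Big(Z\gamma\sum_{m<r}J_m^p\Big)^{1/2}
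 \le\frac12EZ+N\gamma E\sum_{m<r}J_m^p.
$$
Absorbing $\frac12EZ$ completes the proof.
\end{proof}

\section{Appendix B}

This appendix justifies the last sentence of Remark \ref{kappa} and is not used
elsewhere. We transfer a classical example of Gilbarg--Serrin type to the
lattice. Let $n=0$, $d=3$, $p=2$, $T=1$, and let $b,\nu,g$ vanish. Put
$a(x)=I+3xx^*/|x|^2$ and $a(0)=I$. Then $\sum_{i,j}a^{ij}D_{ij}|x|^{1/2}=0$ for
$x\ne0$.

By the Motzkin--Wasow lemma \cite{MW}, in the form recalled in
\cite[Section 3]{Y}, there are $\Lambda,\delta_1^*,\delta_2^*$ as in
Assumption \ref{A1} such that every symmetric matrix with eigenvalues in $[1,4]$
equals $\sum_k\lambda_kl_kl_k^*$ for some $\lambda_k\in[\delta_1^*,\delta_2^*]$.
Represent $a(x)$ in this way for $x\in h\bZ^3$, and extend the $\lambda_k$ to
$\bR^3$ by multilinear interpolation. Fix $\rho$ and choose $\gamma$ as in
Assumption \ref{A4}. All the assumptions then hold, and of their parameters only
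$\kappa_\varepsilon$ depends on $h$.

Take $\chi\in C_0^\infty(\bR^3)$ equal to $1$ for $|x|\le1$ and to $0$ for
$|x|\ge2$. For $R>2$ let $V(x)=(\chi(x)-\chi(Rx))|x|^{1/2}$. The function $v=tV$
solves \eqref{scheme} with $f=V-t\lambda_k\Delta_{l_k}V$. If $N$ in \eqref{sum}
did not depend on $\kappa_\varepsilon$, then multiplying by $\gamma$ and letting
$h\to0$ would give
$$
 \int|D^2V|^2\,dx\le N\int\Big(V^2+\Big|\sum_{i,j}a^{ij}D_{ij}V\Big|^2\Big)dx
$$
with $N$ independent of $R$. The sum on the right is $O(|x|^{-3/2})$ and vanishes
outside the shells $1\le|x|\le2$ and $1\le R|x|\le2$, so the right-hand side is
bounded as $R\to\infty$. The left-hand side grows like $\log R$, a contradiction.

\begin{thebibliography}{99}

\bibitem{BS} \emph{The Br\'ezis--Strauss decomposition and its applications},
preprint, arXiv:2612.06870 (2026).

\bibitem{CO} R.V. Chacon and D.S. Ornstein, \emph{A general ergodic theorem},
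Illinois J. Math. 4 (1960), 153--160.

\bibitem{CJLL} R. Chen, R. Jiang, B. Li and H.-Q. Li, \emph{The Coulhon--Duong
conjecture for the Riesz transform on complete Riemannian manifolds},
arXiv:2609.23503 (2026).

\bibitem{E} F. Evangelopoulos-Ntemiris, \emph{Fully discrete stochastic maximal
regularity and $H^\infty$-calculus for second-order elliptic operators},
arXiv:2609.07436 (2026).

\bibitem{EV} F. Evangelopoulos-Ntemiris and M. Veraar, \emph{Discrete stochastic
maximal regularity}, arXiv:2505.22145 (2025).

\bibitem{Kr99} N.V. Krylov, \emph{An analytic approach to SPDEs}, in: Stochastic
partial differential equations: six perspectives, Math. Surveys Monogr. 64,
Amer. Math. Soc., 1999, 185--242.

\bibitem{Kr06} N.V. Krylov, \emph{On the foundation of the $L_p$-theory of
stochastic partial differential equations}, in: Stochastic partial differential
equations and applications VII, Chapman \& Hall/CRC, 2006, 179--191.

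\bibitem{Kr10} N.V. Krylov, \emph{It\^o's formula for the $L_p$-norm of
stochastic $W^1_p$-valued processes}, Probab. Theory Related Fields 147 (2010),
583--605.

\bibitem{LP} L. Levine and Y. Peres, \emph{Strong spherical asymptotics for
rotor-router aggregation and the divisible sandpile}, Potential Anal. 30 (2009),
1--27.

\bibitem{LX} B. Li and X. Xie, \emph{Stability and convergence of the Euler
scheme for stochastic linear evolution equations in Banach spaces},
arXiv:2211.08375 (2022).

\bibitem{MW} T.S. Motzkin and W. Wasow, \emph{On the approximation of linear
elliptic differential equations by difference equations with positive
coefficients}, J. Math. Physics 31 (1953), 253--259.

\bibitem{O} E.M. Ouhabaz, \emph{Weak type $(1,1)$ estimates for Riesz transforms
of elliptic operators and magnetic Schr\"odinger operators}, arXiv:2610.19469
(2026).

\bibitem{OSS} Y. Ouyang, D. Spector and C.B. Stockdale, \emph{A dimension-free
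weak-type $(1,1)$ bound for the vector Riesz transform on $\bR^n$},
arXiv:2608.18068 (2026).

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous martingales and Brownian
motion}, 3rd ed., Springer, 1999.

\bibitem{W} Z. Wang, \emph{Endpoint Riesz transforms on normalized graphs},
arXiv:2609.28531 (2026).

\bibitem{Y} T. Yastrzhembskiy, \emph{On the $l_p$ stability estimates for
stochastic and deterministic difference equations and their application to SPDEs
and PDEs}, arXiv:1910.13640 (2019).

\end{thebibliography}

\end{document}
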